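\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}

\title{On rational self-maps of universal $K3$ surfaces\\
and hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

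\begin{document}
\maketitle

\begin{abstract}
We prove that the universal $r$-pointed $K3$ surface of odd genus
$g\ge 3$ has no rational sections other than the marked points. In
particular the generic $K3$ surface of odd genus has no nontrivial
rational self-map over its field of definition. We deduce the same for
dominant self-maps of the generic manifold of $K3^{[n]}$-type with a
split polarization of degree divisible by $4$, for every $n$.
\end{abstract}

\section*{Introduction}

The chord and tangent construction produces a new point of a plane
cubic from given ones. Its formulas are rational in the points and in
the coefficients of the curve. C.~Voisin \cite{voisin} discovered a
construction of the same kind for lines on a cubic fourfold. It gives
a rational self-map of degree $16$ on the general member of a complete
family of polarized hyperk\"ahler fourfolds. Such maps are a main tool
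for the study of potential density, see \cite{amerik-campana}.

Elliptic $K3$ surfaces and Kummer surfaces also have rational self-maps
of degree greater than $1$, but the very general polarized $K3$ surface
is conjectured to have none. T.~Dedieu \cite{dedieu} derived this
conjecture from the irreducibility of certain universal Severi
varieties, and this motivated the study of those varieties by
C.~Ciliberto and Dedieu \cite{ciliberto-dedieu}. Irreducibility has
since been established in a wide range for the primitive class
\cite{bruno-lelli}. Dedieu's argument, however, needs large multiples
of that class. A direct proof of the conjecture was proposed by Xi Chen
in the preprint \cite{chen}. As far as we know it has not been
published, and the question is treated as open in \cite{ma} and in
\cite[Problem 8]{report}. We make no use of \cite{chen}.

This paper solves the \emph{universal} form of the problem in odd
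genus. In that form one asks for maps which, like the two constructions
above, depend rationally on the variety. Theorem \ref{theo:main} says
that for odd $g\ge3$ no such rule produces a new point from a general
$K3$ surface of genus $g$ and any number of general points on it. This
is the analogue for $K3$ surfaces of the theorems of Hubbard,
Earle--Kra and Hain on universal curves (see \cite{hain}). For $g=3$ we
obtain the case of quartic surfaces in a conjecture of Q.~Ma \cite{ma},
in characteristic zero. Theorem \ref{theo:hk} extends the result on
self-maps to infinitely many complete families of polarized
hyperk\"ahler manifolds in every even dimension. Thus Voisin's map has
no counterpart in any of these families.

We do not treat even genus, nor maps which exist only after a finite
base change of the moduli space (see Remark \ref{rem:limits}). For
self-maps of surfaces the statement announced in \cite{chen} is
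therefore stronger than ours. It does not concern the higher
dimensional case.

The proof uses a degeneration to a Kummer surface $A/\pm1$ with regular
total space. The sixteen nodes form an even set, and so the nearby
$K3$ surface carries a Brauer class whose residue is the double cover
$A\to A/\pm1$. This class forces the limit of a self-map to lift to
$A$, where it is essentially multiplication by an odd integer $m$. If a
prime $\ell$ divides $m$, then the self-map kills the Brauer classes of
order $\ell$. We take $A$ generic among abelian surfaces with a point
of order $\ell$, and show that no rational point can have the Brauer
invariants which the image of that point would need to have.
The relation between nodes and Brauer classes goes back to Artin and
Mumford \cite{artin-mumford}. Hassett and V\'arilly-Alvarado
\cite[\S4]{hassett-va} used it in the opposite direction to ours: a
$K3$ fibre with fewer than eight nodes supports no such residue.

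Section \ref{sec:K3} introduces the generic varieties
(\S\ref{ssec:gen}), the action of rational maps on their Brauer groups
(\S\ref{ssec:mult}) and its behaviour in degenerations
(\S\ref{ssec:spec}). The theorems are stated in \S\ref{sec:main}. We
pass to the Hilbert scheme in \S\ref{ssec:hilb}, construct the
degeneration in \S\ref{ssec:kummer} and the abelian surface in
\S\ref{ssec:torsion}. The proofs are completed in \S\ref{ssec:proof}
and \S\ref{ssec:hk}.

\section{Generic $K3$ surfaces and their rational maps}\label{sec:K3}

\subsection{Generalities}\label{ssec:gen}

Unless otherwise stated, fields contain $\C$, and we identify $\mu_N$
with $\Z/N$. A bar denotes base change to an algebraic closure. We
refer to \cite{huybrechts} for $K3$ surfaces, to \cite{debarre} for
hyperk\"ahler manifolds, and to \cite{cts} for Brauer groups.

Let $g\ge3$, and let $\mathscr B_g$ be the moduli stack of $K3$
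surfaces with a primitive polarization of degree $2g-2$. It is
irreducible, and its general object has no nontrivial automorphism. So
there is a universal family over a dense open subset of the coarse
moduli space. Its generic fibre $X_g$ is a surface over the function
field $K_g$ of that space, called the \emph{generic $K3$ surface of
genus $g$}.

Let $n\ge2$. A polarization of a manifold of $K3^{[n]}$-type is
\emph{split} if it has divisibility $1$ for the Beauville--Bogomolov
form. The manifolds with a split polarization of square $2g-2$ have an
irreducible moduli space of dimension $20$, whose general object again
has no nontrivial automorphism since $2g-2>2$. We denote its function
field by $K_{g,n}$, and the generic member by $M_{g,n}$.

The very general complex member $M$ of any of these families has Picard
number $1$, and the only endomorphisms of the Hodge structure
$\HH^2(M,\Z)/\NS(M)$ are the integers. Moreover $M$ is simply
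connected, $\HH^3(M,\Z)=0$ (see \cite{markman-int} for $n\ge 2$), and
automorphisms of $M$ act faithfully on $\HH^2(M,\Z)$.

\subsection{Multipliers}\label{ssec:mult}

Let $M$ be the base change of $X_g$ or $M_{g,n}$ to an extension $k$ of
$K_g$ or $K_{g,n}$, and let $\omega$ be a symplectic form on $M$.

\begin{lem}\label{lem:mult}
Let $\phi:M^r\dashrightarrow M$ be a rational map over $k$. There are
integers $\lambda_1,\dots,\lambda_r$ such that
\begin{equation}\label{eq:form}
\phi^*\omega=\sum\nolimits_i\lambda_i\,\pr_i^*\omega,
\end{equation}
and such that for every extension $k'/k$ and every
$\alpha\in\Br(M_{k'})$ there is $c_\alpha\in\Br(k')$ with
\begin{equation}\label{eq:brauer}
\phi^*\alpha=\sum\nolimits_i\lambda_i\,\pr_i^*\alpha+c_\alpha
\qquad\text{in }\Br\bigl(k'(M^r)\bigr).
\end{equation}
\end{lem}

\begin{proof}
We may assume that $k$ is finitely generated over $\C$. Choose an
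isomorphism of fields $\bar k\cong\C$ under which $\bar M$ is a very
general member of its family. Resolve $\phi$ by a sequence
$Z\to M^r$ of blow-ups with smooth centres.

Write $T(V)=\HH^2(\bar V,\Z)/\NS(\bar V)$. Then
$T(Z)=T(M^r)=\bigoplus_i\pr_i^*T(M)$. The map $\phi^*:T(M)\to T(Z)$ is
a morphism of Hodge structures, so it equals
$\sum_i\lambda_i\pr_i^*$ with $\lambda_i\in\Z$. This gives
\eqref{eq:form}.

We have $\Br(\bar M)=T(M)\otimes\Q/\Z$, and this group does not change
under extensions of algebraically closed fields. Hence the class
\[
\phi^*\alpha-\sum\nolimits_i\lambda_i\pr_i^*\alpha\ \in\
\Br(Z_{k'})=\Br(M^r_{k'})
\]
vanishes over the algebraic closure of $k'$. Modulo $\Br(k')$, the
classes with this property embed in $\HH^1(k',\Pic\bar M^r)$. That
group is zero, because $\Pic\bar M^r=\Z^r$ with trivial Galois action.
\end{proof}

We call the $\lambda_i$ the \emph{multipliers} of $\phi$. Suppose that
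$r=1$, with multiplier $\lambda$. Integrating the volume form gives
$\deg\phi=\lambda^{\dim M}$. If $\lambda=1$, then $\phi$ is birational.
It is then biregular, because the Picard number is $1$, and it acts
trivially on $\HH^2$. Therefore
\begin{equation}\label{eq:id}
\lambda=1\quad\Longrightarrow\quad\phi=\mathrm{id}.
\end{equation}

The next lemma does not require $\phi$ to be defined at $x$.

\begin{lem}\label{lem:point}
Let $\phi:M\dashrightarrow M$ have multiplier $\lambda$, and let
$x\in M(k)$. There is $y\in M(k)$ such that
$\alpha(y)=\lambda\alpha(x)+c_\alpha$ for all $k'/k$ and all
$\alpha\in\Br(M_{k'})$.
\end{lem}

\begin{proof}
A blow-up with smooth centre is surjective on rational points, so $x$
lifts to some $z\in Z(k)$. Let $y$ be the image of $z$ under the
morphism $Z\to M$ induced by $\phi$. Since $Z$ is smooth,
\eqref{eq:brauer} holds in $\Br(Z_{k'})$, and we evaluate it at $z$.
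\end{proof}

\subsection{Specialization}\label{ssec:spec}

Suppose now that $k=F((s))$, and that $M$ is the generic fibre of a
flat projective scheme $\mathcal M$ over $F[[s]]$ with geometrically
integral special fibre $M_0$. Let $\mathcal U\subset\mathcal M$ be the
locus where $\mathcal M$ is smooth over $F[[s]]$, and let
$D=\mathcal U\cap M_0$ be the smooth locus of $M_0$. There is a residue
map
\[
\partial:\Br(M)\longrightarrow\HH^1(D,\Q/\Z).
\]

Let $\O\supset F[[s]]$ be a discrete valuation ring with uniformizer
$s$. Consider an $F[[s]]$-morphism $y:\Spec\O\to\mathcal M$, and write
$y_0$ for its restriction to the closed point. If $y_0$ lies in $D$,
then by functoriality of residues \cite[\S3.7]{cts}
\begin{equation}\label{eq:residue}
\partial(y^*\alpha)=y_0^*(\partial\alpha).
\end{equation}
If $\mathcal M$ is regular, then $y_0$ always lies in $D$. Indeed $s$
is not in the square of the maximal ideal of $\mathcal M$ at $y_0$, so
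$M_0$ is regular there.

We apply this to the local ring $\O$ of $\mathcal U^r$ at the generic
point of $D^r$. A rational map $\phi:M^r\dashrightarrow M$ extends to
$\Spec\O\to\mathcal M$, and so has a \emph{limit}
$\phi_0:M_0^r\dashrightarrow M_0$ defined over $F$.

\begin{lem}\label{lem:spec}
Assume that the image of $\phi_0$ meets $D$, as it does when
$\mathcal M$ is regular. Let $\alpha\in\Br(M)$.
\begin{enumerate}
\item[(i)] One has
$\phi_0^*\partial\alpha=\sum_i\lambda_i\pr_i^*\partial\alpha+\partial
c_\alpha$ in $\HH^1(F(D^r),\Q/\Z)$.
\item[(ii)] If $\alpha\in\Br(\mathcal U)$ has restriction $\alpha_0$ to
$D$, then $c_\alpha\in\Br(F)$, and
$\phi_0^*\alpha_0=\sum_i\lambda_i\pr_i^*\alpha_0+c_\alpha$ in
$\Br(F(D^r))$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take residues in \eqref{eq:brauer} and use
\eqref{eq:residue}. In (ii) we have $\partial\alpha=0$. As $F$ is
algebraically closed in $F(D^r)$, part (i) gives $\partial c_\alpha=0$.
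So $c_\alpha\in\Br(F[[s]])=\Br(F)$. Then \eqref{eq:brauer} is an
equality in $\Br(\O)$, which we restrict to the residue field.
\end{proof}

\section{The main theorems}\label{sec:main}

\begin{theo}\label{theo:main}
Let $g\ge3$ be odd and $r\ge0$. The only rational maps
$X_g^r\dashrightarrow X_g$ defined over $K_g$ are the $r$ projections.
Equivalently, the only rational sections of the universal $r$-pointed
$K3$ surface of genus $g$ are the marked points.
\end{theo}

\begin{theo}\label{theo:hk}
Let $g\ge3$ be odd and $n\ge2$. The only dominant rational self-map of
$M_{g,n}$ defined over $K_{g,n}$ is the identity.
\end{theo}

Both will be deduced from a statement about the Hilbert scheme, Theorem
\ref{theo:hilb} below.

\subsection{Passing to the Hilbert scheme}\label{ssec:hilb}

Let $\mathcal B_g$ be the open subset of the Hilbert scheme of $\P^g$
which parametrizes smooth $K3$ surfaces embedded by a complete
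primitive linear system. It is smooth and irreducible, and it is a
$\PGL_{g+1}$-torsor over an open substack of $\mathscr B_g$. Put
$K=\C(\mathcal B_g)$ and let $X=X_g\otimes_{K_g}K$ be its generic
member.

\begin{theo}\label{theo:hilb}
Let $g\ge3$ be odd. Every dominant rational map $X^r\dashrightarrow X$
over $K$ is a projection.
\end{theo}

Our degenerations come from the following elementary remark.

\begin{lem}\label{lem:arc}
Let $H$ be an irreducible complex variety, $h\in H(F)$ a point of its
smooth locus, and $v$ a tangent vector to $H_F$ at $h$. There is an arc
$\Spec F[[s]]\to H$ with origin $h$ and tangent vector $v$ which sends
the generic point to the generic point of $H$. It can be chosen to
converge for every embedding of $F$ into $\C$.
\end{lem}

\begin{proof}
Take \'etale coordinates $z_1,\dots,z_N$ on $H_F$ centred at $h$, and
set $z_i=v_is+\exp(s^{i+1})-1$. These series are convergent, and they
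are algebraically independent over $F$.
\end{proof}

\subsection{Degenerations to Kummer surfaces}\label{ssec:kummer}

From now on $g=2t+1$ with $t\ge1$. Let $A$ be an abelian surface over a
field $F$, with a polarization $\theta$ of type $(1,t)$. We assume that
$\End(\bar A)=\Z$, so that $\NS(\bar A)=\Z\theta$, and that all points
of $A[2]$ are rational. Let
\[
\pi:A\longrightarrow X_0=A/\pm1
\]
be the quotient map and $D\subset X_0$ the complement of the sixteen
nodes. We write $\chi\in\HH^1(D,\Z/2)$ for the class of the double
cover $\pi$.

Let $\tilde X_0$ be the minimal resolution of $\bar X_0$, with
exceptional curves $C_a$, $a\in A[2]$. Their sum is divisible by $2$ in
$\Pic\tilde X_0$. Their orthogonal complement in $\HH^2(\tilde X_0)$ is
a copy of $\HH^2(\bar A)$ with the form multiplied by $2$, and $\theta$
corresponds there to a primitive class $L$ of square $4t=2g-2$. It is
the class of an ample line bundle on $X_0$ defined over $F$, namely the
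descent of the totally symmetric line bundle of class $2\theta$.

This line bundle embeds $X_0$ in $\P^g_F$. By Saint-Donat's criterion
\cite{saint-donat} it suffices to exclude elliptic curves
$E\subset\tilde X_0$ with $E\cdot L\le2$. The preimage of such a curve
in $\bar A$ would have class $j\theta$ with $2tj\le2$. It would then be
a symmetric theta divisor of a principal polarization, and $E$ would be
rational.

\begin{prop}\label{prop:smoothing}
The surface $X_0$ is a smooth point of the Hilbert scheme and lies in
the closure of $\mathcal B_g$. There is a flat family
$\mathcal X\subset\P^g_{F[[s]]}$ with special fibre $X_0$, whose
generic fibre $X'$ is a base change of $X$, and whose completed local
ring at each node is the $F[[s]]$-algebra
\begin{equation}\label{eq:local}
F[[s,x,y,z]]/(xy-z^2-s).
\end{equation}
In particular $\mathcal X$ is regular.
\end{prop}

\begin{proof}
Let $N$ be the normal bundle of $X_0$ in $\P^g$. We have exact
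sequences
\[
0\to T_{X_0}\to T_{\P^g}|_{X_0}\to N'\to0,\qquad
0\to N'\to N\to\bigoplus\nolimits_aT^1_a\to0,
\]
where $T^1_a\cong F$ is the space of first order deformations of the
node $\pi(a)$. The sheaf $T_{X_0}$ is the invariant part of
$\pi_*T_A$. Hence $\HH^1(T_{X_0})=\HH^1(T_A)$ and $\HH^2(T_{X_0})=0$.
The Euler sequence identifies $\HH^1(T_{\P^g}|_{X_0})$ with
$\HH^2(\O_{X_0})=\HH^2(\O_A)$. The resulting map
$\HH^1(T_A)\to\HH^2(\O_A)$ is the cup product with the class of
$2\theta$, which is surjective. So $\HH^1(N')=0$.

It follows that $\HH^1(N)=0$ and that
$\HH^0(N)\to\bigoplus_aT^1_a$ is surjective. Since $X_0$ is a local
complete intersection, the Hilbert scheme is smooth at $X_0$, and the
nodes can be smoothed independently. By simultaneous resolution, a
smoothing is a deformation of $(\tilde X_0,L)$, so it belongs to
$\mathcal B_g$.

Each node has the formal equation $xy=z^2$ over $F$. Choose
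$v\in\HH^0(N)$ inducing the deformation $xy-z^2=s$ modulo $s^2$ at
every node, and apply Lemma \ref{lem:arc}. The family obtained has
local equations $xy-z^2=su_a$ with $u_a\in1+sF[[s]]$. Each $u_a$ is a
square, and rescaling $x,y,z$ gives \eqref{eq:local}.
\end{proof}

\begin{prop}\label{prop:class}
If $X'$ has a rational point, then there is $\alpha\in\Br(X')[2]$ with
$\partial\alpha=\chi$.
\end{prop}

\begin{proof}
We use Picard--Lefschetz theory \cite[Exp.~XV]{sga7}. A simultaneous
resolution identifies $\HH^2(\bar X',\Z_2)$ with
$\HH^2(\tilde X_0,\Z_2)$, and the vanishing cycles $\delta_a$ with the
classes of the $C_a$. So
\[
\varepsilon=\tfrac12\sum\nolimits_a\delta_a
\]
is an integral class, and $\varepsilon\cdot\delta_a=-1$ for all $a$.
The Galois group of $F((s))$ acts on $\delta_a$ through a quadratic
character determined by the local equation. By \eqref{eq:local} this is
the character of $F((\sqrt s))$, the same for all $a$. Therefore the
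reduction of $\varepsilon$ modulo $2$ is Galois invariant.

We have $\HH^1(\bar X',\Z/2)=0$, and $X'$ has a rational point. The
Hochschild--Serre spectral sequence then shows that this invariant
class lifts to some $\alpha'\in\HH^2(X',\Z/2)$. Let
$\chi'\in\HH^1(D,\Z/2)$ be the residue of $\alpha'$.

Let $S$ be the punctured spectrum of the strict henselization of
$\mathcal X$ at the node $\pi(a)$, and let $S_0\subset S$ be the
divisor $s=0$. Since $\mathcal X$ is regular of dimension $3$, purity
gives $\HH^2(S,\Z/2)=0$. By the Gysin sequence, the residue map
\[
\HH^2(S\setminus S_0,\Z/2)\longrightarrow\HH^1(S_0,\Z/2)
\]
is injective. The class $\alpha'$ is nonzero on $S\setminus S_0$,
because $\varepsilon\cdot\delta_a$ is odd and so $\alpha'$ is nonzero
on the Milnor fibre. Thus $\chi'$ is nonzero on $S_0$.

The fundamental group of $S_0$ is $\Z/2$, so $\chi'$ and $\chi$ agree
on $S_0$. This holds at every node. Hence, over $\bar F$, the class
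$\chi'-\chi$ extends to the simply connected surface $\bar X_0$, and so
it vanishes. Therefore $\chi'-\chi$ is the class of a constant
$c\in F^*/F^{*2}$. The Brauer class of $\alpha'+(c,s)$ has residue
$\chi$.
\end{proof}

\subsection{Torsion points of generic abelian surfaces}
\label{ssec:torsion}

Let $\ell$ be an odd prime, and put $F'=F(A[\ell])$. Multiplication by
$\ell$ makes $A_{F'}$ a torsor over itself under the constant group
$A[\ell]$. A homomorphism $\xi:A[\ell]\to\Z/\ell$ therefore gives a
class in $\HH^1(A_{F'},\Z/\ell)$, which we also call $\xi$. It
satisfies $(-1)^*\xi=-\xi$ and $[\ell]^*\xi=0$. The evaluation
$q\mapsto\xi(q)$ is a homomorphism $A(F')\to\HH^1(F',\Z/\ell)$.

\begin{prop}\label{prop:torsion}
For every $t\ge1$ and every odd prime $\ell$ there are a field $F$ and
an abelian surface $A$ as in \S\ref{ssec:kummer} with the following
properties.
\begin{enumerate}
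\item[(i)] $A(F)=A[2]\oplus\langle p\rangle$, where $p$ has order
$\ell$.
\item[(ii)] There are $\xi_1,\xi_2:A[\ell]\to\Z/\ell$ such that
$\xi_1(p)\cup\xi_2(p)\neq0$ in $\HH^2(F',\Z/\ell)=\Br(F')[\ell]$.
\end{enumerate}
\end{prop}

\begin{proof}
To a point $\Omega$ of the Siegel upper half space $\mathfrak H_2$ we
attach the $(1,t)$-polarized surface $\C^2/\Lambda$. Here $\Lambda$ is
spanned by $e_1=(1,0)$, $e_2=(0,t)$ and the columns $f_1,f_2$ of
$\Omega$. Let $\Gamma\subset\mathrm{Sp}(\Lambda)$ be the subgroup which
acts trivially on $\Lambda/2\Lambda$ and fixes $f_1$ modulo $\ell$. It
does not contain $-1$. So the universal family descends to a dense open
subset of $\Gamma\backslash\mathfrak H_2$. Let $F$ be the function
field of this variety, $A$ the generic fibre, and $p=f_1/\ell$. Then
$\End(\bar A)=\Z$. The field $F'$ is the function field of the smooth
variety $S'=\Gamma'\backslash\mathfrak H_2$, where $\Gamma'$ is the
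kernel of the action on $\Lambda/2\ell\Lambda$, and $A_{F'}$ extends to
an abelian scheme over $S'$.

(i) The group $A(F')$ is finite (cf.\ \cite{silverberg}). We recall the
argument. It is finitely generated by the Lang--N\'eron theorem, and
its elements extend to sections over $S'$ by Weil's extension theorem.
The exponential sequence gives a homomorphism
$A(F')\to\HH^1(\Gamma',\Lambda)$. Its kernel is divisible, hence zero.
Its target is finite, by the vanishing of first cohomology for lattices
of higher rank \cite[Ch.~IX]{margulis}.

So $A(F)$ is the group of $\Gamma$-invariants in $\Lambda_\Q/\Lambda$.
The group $\Gamma$ contains the three elements
\[
(e_2,f_2)\mapsto(-e_2,-f_2),\qquad e_1\mapsto e_1+2f_1,\qquad
f_1\mapsto f_1+2\ell e_1,
\]
each of which fixes the basis vectors not mentioned. Their common fixed
points are exactly $A[2]\oplus\langle p\rangle$.

(ii) Identify $A[\ell]$ with $\ell^{-1}\Lambda/\Lambda$, and let
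$\xi_i$ be the coefficient of $e_i/\ell$. The class
$\xi_1(p)\cup\xi_2(p)$ is defined on $S'$. Suppose that it vanishes at
the generic point. Then it vanishes on a dense Zariski open subset $U$.
By the Baily--Borel theorem we may take $U=\{h\neq0\}$, for a nonzero
modular form
\[
h(\Omega)=\sum\nolimits_Ta_T\,e^{2\pi i\tr(T\Omega)}.
\]
Here $T$ runs through the positive semidefinite elements of a lattice
of rational symmetric matrices.

Let $Y$ be a positive definite symmetric matrix whose three entries are
linearly independent over $\Q$. Among the $T$ with $a_T\neq0$, exactly
one minimizes $\tr(TY)$. For $\rho\gg0$ its term dominates the sum of
all the others on $\{\operatorname{Im}\Omega=\rho Y\}$. So $h$ has no
zero there, and we get a continuous map
\[
(\R/2\ell\Z)^2\longrightarrow U,\qquad
(a,b)\longmapsto i\rho Y+\begin{pmatrix}a&tb\\ tb&0\end{pmatrix}.
\]
Along this torus $f_1$ moves by $ae_1+be_2$. The point $f_1/\ell^2$ of
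$[\ell]^{-1}(p)$ therefore comes back translated by $2e_1/\ell$ along
the first circle, and by $2e_2/\ell$ along the second. Hence
$\xi_1(p)\cup\xi_2(p)$ takes the value $\pm4$ on the torus. This is
nonzero modulo $\ell$, a contradiction.
\end{proof}

\subsection{Proof of the theorem for surfaces}\label{ssec:proof}

\begin{proof}[Proof of Theorem \ref{theo:hilb}]
Let $\phi:X^r\dashrightarrow X$ be dominant. By \eqref{eq:form} its
multipliers are not all zero. Let $\ell$ be an odd prime, arbitrary for
the moment. Take $A$, $F$ and $p$ from Proposition \ref{prop:torsion},
and $\mathcal X$ from Proposition \ref{prop:smoothing}. We regard
$\phi$ as a map $X'^r\dashrightarrow X'$ over $F((s))$, with limit
$\phi_0$. By Hensel's lemma, $\pi(p)\in D(F)$ lifts to a point
$x\in X'(F((s)))$. Let $\alpha$ be the class given by Proposition
\ref{prop:class}.

\smallskip
\emph{Step 1: the limit comes from an isogeny.}
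By Lemma \ref{lem:spec}(i),
\begin{equation}\label{eq:chi}
\phi_0^*\chi=\sum\nolimits_i\lambda_i\pr_i^*\chi+\partial c_\alpha .
\end{equation}
In particular $\partial c_\alpha$ is killed by $2$, so it is the class
of some $c\in F^*/F^{*2}$. Since $\pi^*\chi=0$, the pull-back of $\chi$
by $\phi_0\circ\pi^r$ is the constant class $c$. So over $F(\sqrt c)$
the map $\phi_0\circ\pi^r$ lifts to $\psi:A^r\dashrightarrow A$. If $c$
is not a square, the Galois conjugate of $\psi$ is $-\psi$.

A rational map between abelian varieties is a homomorphism followed by
a translation. Thus
\[
\psi(a_1,\dots,a_r)=m_1a_1+\dots+m_ra_r+\tau,\qquad m_i\in\Z .
\]
Choose for $\omega$ a generator of the relative dualizing sheaf of
$\mathcal X$. Its restriction to $D$ pulls back to a nonzero invariant
form $\omega_A$ on $A$, and \eqref{eq:form} specializes to
$\psi^*\omega_A=\sum_i\lambda_i\pr_i^*\omega_A$. Comparing terms, we
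find $\lambda_i=m_i^2$, and $m_im_j=0$ for $i\neq j$. So exactly one of
the $m_i$ is nonzero, say $m=m_1$.

The linear part of $\psi$ is nonzero and Galois invariant. Hence $c$ is
a square, that is,
\begin{equation}\label{eq:czero}
\partial c_\alpha=0 .
\end{equation}
As $\psi$ lifts $\phi_0$, we have $\psi\circ(-1)=\pm\psi$. Since
$m\neq0$ the sign is minus, and $2\tau=0$. If $m$ were even,
\eqref{eq:chi} would give $\phi_0^*\chi=0$. Then $\psi$ would factor
through $X_0^r$, and the sign would be plus. So $m$ is odd.

We now know that $\phi^*\omega=m^2\pr_1^*\omega$. Hence $d\phi$
vanishes along the fibres of $\pr_1$, and $\phi$ factors through
$\pr_1$. We may therefore assume that $r=1$, with multiplier
$\lambda=m^2$. By \eqref{eq:id} it remains to prove that $m=\pm1$.

\smallskip
\emph{Step 2: no prime divides $m$.}
Otherwise, carry out the construction above with a prime $\ell$
dividing $m$. This is possible because $m$ is odd and $m^2=\lambda$
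does not depend on the choices made. Let $y\in X'(F((s)))$ be the point
attached to $x$ by Lemma \ref{lem:point}. Since $\mathcal X$ is
regular, $y$ specializes to a point $y_0\in D(F)$. Take residues in the
equality $\alpha(y)=\lambda\alpha(x)+c_\alpha$. By \eqref{eq:residue}
and \eqref{eq:czero} we get
\[
\chi(y_0)=\lambda\,\chi(\pi(p))=0 .
\]
So $y_0=\pi(q)$ for some $q\in A(F)$, and $q\notin A[2]$ because $y_0$
is not a node. By Proposition \ref{prop:torsion}(i),
\[
q=jp+\tau',\qquad j\not\equiv0\pmod\ell,\quad\tau'\in A[2].
\]

Let $\beta_A=\xi_1\cup\xi_2\in\HH^2(A_{F'},\Z/\ell)$. It is invariant
under $-1$ and $\ell$ is odd, so $\beta_A=\pi^*\beta_0$ for a class
$\beta_0\in\HH^2(X_{0,F'},\Z/\ell)$. By proper base change, $\beta_0$
extends to a class $\beta$ on $\mathcal X_{F'[[s]]}$. We use the same
letters for the associated Brauer classes.

As $\ell$ divides $\lambda$, Lemma \ref{lem:spec}(ii) shows that
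$c_\beta\in\Br(F')$, and that $c_\beta=\psi^*\beta_A$ in $\Br(F'(A))$.
Now $\psi(a)=\ell\,(\frac m\ell a+\tau)$, because $2\tau=0$. So $\psi$
factors through $[\ell]$ and $\psi^*\beta_A=0$. Since $A$ has a
rational point, it follows that $c_\beta=0$.

Lemma \ref{lem:point} now gives $\beta(y)=\lambda\beta(x)=0$. This
class is the image of $\beta_0(y_0)$ under the injection
$\Br(F')\to\Br(F'((s)))$. Therefore
\[
0=\beta_0(y_0)=\xi_1(q)\cup\xi_2(q)=j^2\,\xi_1(p)\cup\xi_2(p),
\]
which contradicts Proposition \ref{prop:torsion}(ii).
\end{proof}

The maps which are not dominant are excluded by the symmetries of the
same Kummer surface.

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Theorem \ref{theo:hilb} we only have to rule out a map
$X_g^r\dashrightarrow X_g$ which is not dominant. We begin as in
\cite[Proposition 14]{ma}. The image of such a map is a rational point
or a geometrically integral curve. In the second case its normalization
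has genus $0$, since $X_g^r$ has no nonzero regular $1$-form. In both
cases $X_g$ carries an effective $0$-cycle of degree $2$. This cycle
defines a $\PGL_{g+1}$-equivariant rational map
\[
\zeta:\mathcal B_g\dashrightarrow\Sym^2\P^g,
\]
which sends a surface to a cycle supported on it.

Take $X_0\subset\P^g$ as in \S\ref{ssec:kummer}, with $F=\C$. The group
$G=A[2]$ acts on $X_0$ by translations and preserves $L$. So it is a
subgroup of $\PGL_{g+1}$ fixing the point $[X_0]$. By Proposition
\ref{prop:smoothing} this is a smooth point of the closure of
$\mathcal B_g$. Blow it up. The map $\zeta$ restricts to a
$G$-equivariant rational map from the exceptional projective space to
$\Sym^2X_0$.

The abelian group $G$ acts linearly on the tangent space at $[X_0]$, so
it has a fixed point in this projective space. By
\cite[Proposition A.2]{kollar-szabo}, if a finite abelian group fixes a
smooth point of the source of an equivariant rational map to a proper
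variety, then it fixes a point of the target. So $G$ has an orbit of
length at most $2$ in $X_0$. But the stabilizer of $\pi(a)$ is
$\{\tau\in G: a+\tau=\pm a\}$, which has order at most $2$. Every orbit
therefore has length at least $8$, a contradiction.
\end{proof}

For $g=3$ we get the case of quartic surfaces in
\cite[Conjecture 13]{ma}.

\begin{cor}
Over a field of characteristic zero, the generic $r$-marked quartic
surface in $\P^3$ has no rational points other than the marked ones.
\end{cor}

\begin{proof}
By the Lefschetz principle we may work over $\C$. The variety
$\mathcal B_3$ is open in $|\O_{\P^3}(4)|$, so the rational points in
question are the rational maps $X^r\dashrightarrow X$ over $K$. The
dominant ones are projections by Theorem \ref{theo:hilb}. Any other
would give a $0$-cycle of degree $2$ on $X$, as above. But all
$0$-cycles on $X$ have degree divisible by $4$
\cite[Proposition 3]{ma}.
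\end{proof}

\subsection{Proof of the theorem in higher dimension}\label{ssec:hk}

We degenerate $M_{g,n}$ to the symmetric product $X^{(n)}$. Let $(S,L)$
be a complex polarized $K3$ surface of genus $g$. Denote by $E$ the
exceptional divisor of $S^{[n]}\to S^{(n)}$. Its class is $2\delta$,
where $\delta$ has degree $-1$ on a general contracted curve. We write
$L$ also for the induced line bundles on $S^{(n)}$ and $S^{[n]}$. On
$S^{[n]}$ it has square $2g-2$ and divisibility $1$, and it is
orthogonal to $\delta$.

We use the following results of Namikawa \cite{namikawa} and Markman
\cite{markman-galois}. The Kuranishi spaces of $S^{[n]}$ and $S^{(n)}$
are smooth. The contraction extends to a morphism between the Kuranishi
families, over a finite map
$\mathrm{Def}(S^{[n]})\to\mathrm{Def}(S^{(n)})$. In period coordinates
this map is the quotient by the reflection in $\delta$.

The locus $\mathrm{Def}(S^{(n)},L)$ where $L$ deforms is defined by one
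equation. Its pull-back defines the smooth hypersurface
$\mathrm{Def}(S^{[n]},L)$. So $\mathrm{Def}(S^{(n)},L)$ is smooth, and
it is the quotient of that hypersurface by the reflection. Its very
general member is smooth, because a manifold of Picard number $1$ has
no nontrivial birational contraction. Hence $S^{(n)}$, embedded by a
large multiple of $L$, is a smooth point of the Hilbert scheme. The
component through this point dominates the moduli space of $M_{g,n}$.

\begin{proof}[Proof of Theorem \ref{theo:hk}]
Let $\phi$ be a dominant self-map of $M_{g,n}$, with multiplier
$\lambda\neq0$. Apply Lemma \ref{lem:arc} to the $K$-point $[X^{(n)}]$
of this Hilbert scheme and to a general tangent vector. We obtain a
family $\mathcal M$ over $K[[s]]$ with special fibre $X^{(n)}$, whose
generic fibre $M$ is a base change of $M_{g,n}$. The limit
$\phi_0:X^{(n)}\dashrightarrow X^{(n)}$ is defined over $K$.

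To study $\phi_0$ we extend scalars to $\bar K\cong\C$. The arc is then
convergent, and it is transverse to the branch divisor in
$\mathrm{Def}(X^{(n)},L)$. So the monodromy of $\mathcal M$ is the
reflection in $\delta$, and after the base change $s=u^2$ there is a
simultaneous resolution with central fibre $X^{[n]}$. Specializing
\eqref{eq:form} in that smooth family shows that $\phi_0$ is dominant,
and that it multiplies the symplectic form of $X^{[n]}$ by $\lambda$.
In particular Lemma \ref{lem:spec} applies.

The smooth locus $D$ of $X^{(n)}$ has fundamental group
$\mathfrak S_n$. So $\HH^1(D,\Z/2)=\{0,\chi\}$, where $\chi$ is now the
sign character. The class of $\delta$ modulo $2$ is invariant under
monodromy, and so lifts to $\alpha\in\HH^2(M,\Z/2)$. We claim that
$\partial\alpha=\chi$.

Take a transverse slice of $\mathcal M$ at a general singular point of
$X^{(n)}$. It has an equation $xy-z^2=s^j$. Its vanishing cycle is the
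class of a contracted curve. The monodromy changes the sign of this
class, so $j$ is odd. The link of the slice is then a homology sphere.
As in the proof of Proposition \ref{prop:class}, the residue map on the
slice is injective. Moreover $\alpha$ is nonzero on the Milnor fibre,
because $\delta$ is odd on the vanishing cycle. So
$\partial\alpha\neq0$, which proves the claim. By Lemma
\ref{lem:spec}(i),
\[
\phi_0^*\chi=\lambda\chi .
\]

Let $Z\subset D$ be a prime divisor. The map $D\dashrightarrow X^{[n]}$
induced by $\phi_0$ is defined at the generic point of $Z$. It is
\'etale there, since it multiplies the symplectic form by $\lambda$.
The class $\chi$ is ramified along $E$. If $Z$ were mapped into $E$,
then $\phi_0^*\chi$ would be ramified along $Z$, whereas $\lambda\chi$
is not. Consequently the composite
$X^n\to X^{(n)}\dashrightarrow X^{(n)}$ restricts to a morphism
$V\to D$, where the complement of $V$ in $X^n$ has codimension at least
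$2$. As $V$ is simply connected, $\phi_0$ lifts to a dominant map
\[
(\psi_1,\dots,\psi_n):X^n\dashrightarrow X^n\qquad\text{over }\bar K .
\]

Each form $\psi_j^*\omega$ has rank $2$. By \eqref{eq:form}, $\psi_j$
has exactly one nonzero multiplier, so it factors through one
projection. These projections are distinct, because the lift is
dominant. After reordering, $\psi_j=f_j\circ\pr_j$ with
$f_j:X\dashrightarrow X$ dominant. The cycle $\sum_jf_j(x_j)$ is a
symmetric function of the $x_j$, so all the $f_j$ are equal to a single
map $f$.

The map $f$ is uniquely determined by $\phi_0$. It is therefore Galois
invariant, that is, defined over $K$. By Theorem \ref{theo:hilb} it is
the identity. Hence $\lambda=1$, and $\phi$ is the identity by
\eqref{eq:id}.
\end{proof}

\begin{rem}\label{rem:limits}
(i) The hypothesis that $g$ is odd comes from the degeneration. On a
Kummer surface, every class orthogonal to the sixteen exceptional
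curves has square divisible by $4$. The argument of \S\ref{ssec:hk}
does not use this hypothesis: for any $g\ge3$, it deduces the
conclusion of Theorem \ref{theo:hk} from that of Theorem
\ref{theo:hilb}. It does use that the polarization is split. The
Pl\"ucker polarization in Voisin's example has divisibility $2$.

(ii) For a very general complex member of one of our families, the
theorems say that no rational self-map of degree greater than $1$ is
invariant under monodromy. They leave open the possibility of several
such maps permuted by the monodromy. The obstacle is that the residue
$\chi$ disappears after a base change of even degree in $s$, so the
limit map need no longer lift to $A$.
\end{rem}

\end{document}
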